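\documentclass[12pt, letterpaper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\integers}{\mathbb{Z}}
\newcommand{\naturals}{\mathbb{N}}
\newcommand{\CI}{C^{\infty}}
\newcommand{\lap}{\Delta}
\newcommand{\pd}{\partial}
\newcommand{\scri}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\Ob}{O_{\mathrm{b}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The radiation field on product cones by inversion}
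\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give an elementary proof of the theorem of Baskin and Marzuola
  that waves on a product cone have a joint asymptotic expansion at
  null and timelike infinity.  Inversion of the forward light cone
  identifies a solution at late times with a second solution at
  bounded times, and the Hankel transform expands the second solution
  at the cone point.  No microlocal analysis is needed.  The argument
  also gives a complete expansion at the conic face of the
  compactified spacetime.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $(Z,h)$ be a closed connected Riemannian manifold of dimension
$n-1\geq 1$, and let $C(Z)$ be $(0,\infty)_{r}\times Z$ with the metric
$dr^{2}+r^{2}h$.  Writing $\lap_{C(Z)}$ for the Friedrichs extension of
its nonnegative Laplacian, we study the Cauchy problem
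\begin{equation}
  \label{eq:IVP}
  (\pd_{t}^{2}+\lap_{C(Z)})w=0, \qquad
  (w,\pd_{t}w)|_{t=0}\in \CI_{c}(C(Z))\times\CI_{c}(C(Z)).
\end{equation}
The forward radiation field of $w$, introduced by
Friedlander~\cite{Fr}, is
\begin{equation}
  \label{eq:radiation}
  \mathcal{R}_{+}[w](s,z)=\lim_{r\to\infty}r^{(n-1)/2}w(s+r,r,z).
\end{equation}
Its decay in $s$ is determined by the spectrum of $Z$.  Choose a real
orthonormal basis $\phi_{j}$ of $L^{2}(Z)$ with
$\lap_{h}\phi_{j}=\mu_{j}^{2}\phi_{j}$, and put
\begin{equation*}
  \nu_{j}=\sqrt{\Big(\frac{n-2}{2}\Big)^{2}+\mu_{j}^{2}}, \qquad
  \sigma_{j,k}=-i\Big(\frac12+k+\nu_{j}\Big).
\end{equation*}
Our purpose is to give a short proof of the following result.

\begin{theorem}[Baskin--Marzuola~\cite{BM}]
  \label{thm:main}
  If $w$ solves~\eqref{eq:IVP}, then the limit~\eqref{eq:radiation}
  exists and is smooth, and there are constants $a_{jk}$ for which
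  \begin{equation*}
    \mathcal{R}_{+}[w](s,z)\sim
    \sum_{j\,:\,\nu_{j}\notin\frac12+\integers}\ \sum_{k=0}^{\infty}
    a_{jk}\,\phi_{j}(z)\,s^{-i\sigma_{j,k}}
    \qquad\text{as } s\to+\infty .
  \end{equation*}
  The expansion is uniform in $z$ and may be differentiated term by
  term.
\end{theorem}

The numbers $\sigma_{j,k}$ occurring here are the resonances of the
hyperbolic cone over $Z$, as computed in~\cite{BMres}, although we make
no use of this fact.  The full result of~\cite{BM} describes $w$ at
every boundary face of a compactification of spacetime.  It includes
the joint expansion
\begin{equation}
  \label{eq:joint}
  w\sim r^{-\frac{n-1}{2}}
  \sum_{j\,:\,\nu_{j}\notin\frac12+\integers}\ \sum_{k,\ell=0}^{\infty}
  a_{jk\ell}\,\phi_{j}(z)\,s^{-i\sigma_{j,k}}(s/r)^{\ell},
  \qquad s=t-r,
\end{equation}
as $1/s$ and $s/r$ tend to zero.  We prove the full result as
Theorem~\ref{thm:main-v2}.  At the world line of the cone point,
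where~\cite{BM} obtains conormality, we find a complete expansion as
well.

Cheeger and Taylor~\cite{CT} computed the wave kernel on $C(Z)$ and
found the long-time asymptotics away from null infinity.  To reach null
infinity, Baskin and Marzuola follow the scheme of
Baskin--Vasy--Wunsch~\cite{BVW1,BVW2}.  They prove propagation of
singularities up to the corner where the cone point meets infinity, a
Fredholm theorem on Sobolev spaces of variable order, and semiclassical
estimates for diffraction, and they then shift a contour in the Mellin
transform.  Their result was applied to inverse-square potentials
in~\cite{BGM}.  That machinery is designed to accommodate perturbations
of the metric.  Our argument uses an exact symmetry and is confined to
product cones, which are the setting of the theorem.

The symmetry is conformal inversion, whose use for wave equations is
classical; see for instance Morawetz~\cite{Mo} and Penrose~\cite{Pe}.
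The closest precedent is the work of Gajic and Van de
Moortel~\cite{GV} on inverse-square potentials in $\reals^{3+1}$.  Up
to normalization, their change of variables is the one used below, and
they use it as we do, to turn late-time behavior into a local question
at $r=0$.  By means of twisted energy estimates they find the leading
term of the tail, and of its projections to higher spherical harmonics,
for a large class of data on a hyperboloid.  We add two observations.
First, inversion preserves the class of data in~\eqref{eq:IVP}.
Second, for such data the local question is answered to all orders, on
any $Z$, by one bound on Bessel functions that is uniform in the order.

Besides standard facts about eigenfunctions on a closed manifold, we
quote only the diagonalization of $\lap_{C(Z)}$ by the Hankel
transform, three textbook properties of Bessel functions, and the
Paley--Wiener theorem.  No result of~\cite{BM} is used, and neither is
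the formula for the wave kernel.

\subsection{A sketch of the proof of Theorem~\ref{thm:main}}

Put $u=r^{(n-1)/2}w$.  For bounded $t$ and $r$, the $j$th angular mode
of $u$ is $r^{\nu_{j}+1/2}$ times a smooth function, and the modes with
$\nu_{j}+1/2\geq A$ add up to $O(r^{A})$.

The equation for $u$ is invariant under
$(t,r)\mapsto(t,r)/(t^{2}-r^{2})$.  After a translation and a dilation,
finite speed of propagation shows that the transformed solution $u^{*}$
again has smooth Cauchy data with compact support away from the cone
point.  Thus
\begin{equation}
  \label{eq:key}
  u(t,r,z)=u^{*}(\tau,\tau x,z),\qquad
  \tau=\frac{t}{t^{2}-r^{2}},\quad x=\frac{r}{t}.
\end{equation}
The functions $\tau$ and $x$ are smooth coordinates on the
compactification, with timelike infinity at $\tau=0$ and null infinity
at $x=1$.  Inserting the expansion of $u^{*}$ at the cone point
into~\eqref{eq:key} therefore proves the theorem.  The modes with
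$\nu_{j}\in\frac12+\integers$ drop out because they obey Huygens'
principle.

Section~\ref{sec:geometry} recalls the compactification and
Section~\ref{sec:operator} separates variables.
Section~\ref{sec:finite} treats bounded times,
Section~\ref{sec:inversion} establishes~\eqref{eq:key}, and
Section~\ref{sec:proof} reads off the expansions.

\subsection{Notation}

We write $\naturals=\{0,1,2,\dots\}$ and
\begin{equation*}
  p_{j}=\nu_{j}+\tfrac12\geq\tfrac12 .
\end{equation*}
Then $i\sigma_{j,k}=p_{j}+k$, and the excluded modes are those with
$p_{j}\in\integers$.  The $j$th mode of a function $v$ is
$v_{j}=\int_{Z}v\phi_{j}\,d\mathrm{vol}_{h}$.  Derivatives
$\pd_{z}^{\gamma}$ are taken in a fixed finite atlas of $Z$.  Constants
$C$ may depend on the solution and on the orders of differentiation and
decay, but not on $j$.

\section{Conic geometry}
\label{sec:geometry}

\subsection{The radiation field blow-up}

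We use the spaces of~\cite{BM}.  Let $M$ be the product of $Z$ with the
radial compactification of the half-plane
$\reals_{t}\times[0,\infty)_{r}$.  Where $t>0$, its smooth structure is
given by $\rho=1/t$, $x=r/t$, and $z$.  The rays $t=\pm r$ reach
infinity at submanifolds $S_{\pm}$; in these coordinates
$S_{+}=\{\rho=0,\ x=1\}$.  The blow-up $\Mbar=[M;S_{+}\cup S_{-}]$ has
six boundary hypersurfaces.  They are the conic face $\cf$, which is
the closure of $\{r=0\}$, the front faces $\scri^{\pm}$ (null
infinity), the faces $C_{\pm}$ (timelike infinity), and $C_{0}$
(spacelike infinity).

For $c>0$ and $b\in\reals$, the maps $(t,r)\mapsto(\pm ct+b,cr)$ are
affine, so they extend to diffeomorphisms of $M$.  They preserve
$S_{+}\cup S_{-}$ and hence lift to diffeomorphisms of $\Mbar$.  The
lifts preserve each face, except that the minus sign interchanges
future and past.

Over $\{t>r\}$, projective coordinates for the blow-up are $1-x$ and
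$\rho/(1-x)=1/(t-r)$.  Dividing the latter by $1+x$ gives the function
$\tau$ of~\eqref{eq:key}.  Hence
\begin{equation*}
  (\tau,x,z)\in[0,\infty)\times[0,1]\times Z
\end{equation*}
are smooth coordinates on a neighborhood of $C_{+}$ in $\Mbar$.  In
them $C_{+}=\{\tau=0\}$, $\cf=\{x=0\}$, $\scri^{+}=\{x=1\}$, and
\begin{equation}
  \label{eq:coords}
  \frac{1}{t-r}=\tau(1+x),\qquad \frac1r=\frac{\tau(1-x^{2})}{x}.
\end{equation}

\subsection{Polyhomogeneity}

Near a corner of $\Mbar$, take coordinates $(x_{1},x_{2},z)$ in which
the two faces are $\{x_{1}=0\}$ and $\{x_{2}=0\}$.  Write
$v=\Ob(\omega)$ if each derivative
$(x_{1}\pd_{x_{1}})^{l}(x_{2}\pd_{x_{2}})^{m}\pd_{z}^{\gamma}v$ is
bounded by a multiple of $\omega$, locally uniformly up to the
boundary.  We call $v$ \emph{conormal} if $v=\Ob((x_{1}x_{2})^{-N})$
for some $N$.  An \emph{exponent set} is a set $\cE\subset\reals$ with
$\cE+\naturals\subset\cE$ that has finitely many elements below any
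given bound.

\begin{definition}
  \label{defn:phg}
  A function $v$ is \emph{polyhomogeneous} near the corner, with
  exponent sets $\cE_{1}$ and $\cE_{2}$, if the following holds both as
  written and with the indices $1$ and $2$ exchanged.  There are a
  number $N$ and functions $a_{\kappa}(x_{2},z)$ such that, for every
  $A$,
  \begin{equation*}
    v-\sum_{\kappa\in\cE_{1},\ \kappa<A}x_{1}^{\kappa}a_{\kappa}
    =\Ob(x_{1}^{A}x_{2}^{-N}),
  \end{equation*}
  and each $a_{\kappa}$ has an expansion of the same kind at $x_{2}=0$,
  with exponents in $\cE_{2}$ and coefficients in $\CI(Z)$.  Away from
  the corners, $x_{2}$ is treated as an additional $z$ variable.
\end{definition}

This is the usual notion of polyhomogeneity without logarithms.  It
does not depend on the coordinates~\cite{Me}, and it implies
conormality.  The exponent $\kappa$ corresponds to the element
$(-i\kappa,0)$ of an index set in~\cite{BM}.  The \emph{partial}
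polyhomogeneity of that paper is a weaker property, which asks for no
expansion at $\cf$.

\section{The operator $P$ and its modes}
\label{sec:operator}

The substitution $u=r^{(n-1)/2}w$ turns the wave equation into $Pu=0$,
where
\begin{equation*}
  P=\pd_{t}^{2}+H,\qquad
  H=-\pd_{r}^{2}+\frac{1}{r^{2}}\Big(\lap_{h}+\frac{(n-1)(n-3)}{4}\Big).
\end{equation*}
On the $j$th mode these operators act as $P_{j}=\pd_{t}^{2}+H_{j}$ and
$H_{j}=-\pd_{r}^{2}+p_{j}(p_{j}-1)r^{-2}$.

For $p\geq1/2$ and $y>0$, let $B_{p}(y)=\sqrt{y}\,J_{p-1/2}(y)$.  We
use the following facts~\cite[10.9.4, 10.14.1, 10.6.2]{DLMF}.
\begin{enumerate}
\item[(B1)] (Poisson's integral.)  $B_{p}(y)=y^{p}E_{p}(y)$, where
  \begin{equation*}
    E_{p}(y)=c_{p}\int_{-1}^{1}e^{iy\theta}(1-\theta^{2})^{p-1}\,d\theta,
    \qquad E_{p}(0)=\frac{2^{1/2-p}}{\Gamma(p+1/2)}\leq2 .
  \end{equation*}
  In particular $E_{p}$ is even and entire, and
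  $\abs{E_{p}^{(m)}(y)}\leq2e^{\abs{\Im y}}$ for all $m$.
\item[(B2)] $\abs{B_{p}(y)}\leq y^{1/2}$.
\item[(B3)] $yB_{p}'(y)=pB_{p}(y)-yB_{p+1}(y)$.
\end{enumerate}

We also use Cheeger's separation of variables; see~\cite{Ch},
\cite[Chapter~8, \S8]{Ta}, and, for the operators $H_{j}$,~\cite{BDG}.
After conjugation by $r^{(n-1)/2}$, the operator $\lap_{C(Z)}$ is the
direct sum of the Friedrichs extensions of the $H_{j}$ on
$L^{2}((0,\infty),dr)$.  The Hankel transform
\begin{equation*}
  \widehat{f}_{j}(\lambda)=\int_{0}^{\infty}B_{p_{j}}(\lambda r)f_{j}(r)\,dr
\end{equation*}
is a unitary involution of $L^{2}(0,\infty)$ that carries the $j$th of
these extensions to multiplication by $\lambda^{2}$.

It will be convenient to pose data at $t=1$.  By a \emph{wave} we mean
a function $u=r^{(n-1)/2}w$, where $(\pd_{t}^{2}+\lap_{C(Z)})w=0$ and
the data $(f,g)=(u,\pd_{t}u)|_{t=1}$ lie in
$\CI_{c}((0,\infty)\times Z)$.  The modes of a wave are
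\begin{equation}
  \label{eq:hankel}
  \begin{split}
    u_{j}(t,r)&=\int_{0}^{\infty}B_{p_{j}}(\lambda r)\,U_{j}(t,\lambda)\,d\lambda,\\
    U_{j}(t,\lambda)&=\cos((t-1)\lambda)\,\widehat{f}_{j}(\lambda)
    +\frac{\sin((t-1)\lambda)}{\lambda}\,\widehat{g}_{j}(\lambda).
  \end{split}
\end{equation}

The integrand decays rapidly in both $\lambda$ and $j$.  Indeed,
$(1+H)^{N}(1+\lap_{h})^{N}f$ is smooth and compactly supported, so
unitarity gives
$\norm{(1+\lambda^{2})^{N}\widehat{f}_{j}}_{L^{2}}\leq
C(1+\mu_{j}^{2})^{-N}$, and the same is true of $g$.  For bounded $t$
we have $\abs{\pd_{t}^{l}U_{j}}\leq
C(1+\lambda)^{l}(\abs{\widehat{f}_{j}}+\abs{\widehat{g}_{j}})$.  The
Cauchy--Schwarz inequality now gives, for all $l$ and $N$ and for
bounded $t$,
\begin{equation}
  \label{eq:rapid}
  \int_{0}^{\infty}(1+\lambda)^{N}\abs{\pd_{t}^{l}U_{j}(t,\lambda)}\,d\lambda
  \leq Cp_{j}^{-N}.
\end{equation}

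\section{Regularity and propagation at finite times}
\label{sec:finite}

\subsection{Near the cone point}

The next proposition contains all the estimates that we need.

\begin{proposition}
  \label{prop:tip}
  Let $u$ be a wave.  Then $u$ is smooth for $r>0$, and
  $u_{j}=r^{p_{j}}F_{j}(t,r)$ with
  $F_{j}\in\CI(\reals\times[0,\infty))$.  For each $A\geq1/2$ and for
  bounded $(t,r)$,
  \begin{equation}
    \label{eq:tip}
    \Big\lvert\pd_{t}^{l}(r\pd_{r})^{m}\pd_{z}^{\gamma}
    \Big(u-\sum_{p_{j}<A}r^{p_{j}}F_{j}\phi_{j}\Big)\Big\rvert\leq Cr^{A}.
  \end{equation}
\end{proposition}

\begin{proof}
  By (B1) we may take
  $F_{j}=\int_{0}^{\infty}\lambda^{p_{j}}E_{p_{j}}(\lambda r)
  U_{j}(t,\lambda)\,d\lambda$.  This is smooth by (B1)
  and~\eqref{eq:rapid}.

  If $1/2\leq A\leq p$, then (B1) and (B2) give
  $\abs{B_{p}(y)}\leq2\min(y^{p},y^{1/2})\leq2y^{A}$.  Iterating (B3)
  expresses $(y\pd_{y})^{m}B_{p}$ as a combination of the functions
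  $y^{k}B_{p+k}$, $0\leq k\leq m$, whose coefficients are polynomials
  in $p$ of degree at most $m$.  Hence
  \begin{equation*}
    \abs{(y\pd_{y})^{m}B_{p}(y)}\leq C_{m}\,p^{m}(1+y)^{m}y^{A}
    \qquad\text{for all } y>0 \text{ and } p\geq A .
  \end{equation*}
  The vector field $r\pd_{r}$ acts on $B_{p}(\lambda r)$ as $y\pd_{y}$.
  For $p_{j}\geq A$ and bounded $(t,r)$, it follows
  from~\eqref{eq:hankel} and~\eqref{eq:rapid} that
  \begin{equation*}
    \abs{\pd_{t}^{l}(r\pd_{r})^{m}u_{j}}
    \leq Cp_{j}^{m}r^{A}\int_{0}^{\infty}(1+\lambda)^{m+A}
    \abs{\pd_{t}^{l}U_{j}}\,d\lambda
    \leq Cp_{j}^{-N}r^{A}
  \end{equation*}
  for every $N$.  Elliptic regularity and Sobolev embedding bound
  $\abs{\pd_{z}^{\gamma}\phi_{j}}$ by $Cp_{j}^{\abs{\gamma}+n}$, and
  $\sum p_{j}^{-n}<\infty$ by Weyl's law.  We may therefore sum over
  $p_{j}\geq A$, which proves~\eqref{eq:tip} and the smoothness of $u$.
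\end{proof}

\subsection{Domains of dependence}

The factor $r^{p_{j}}$ plays the role of a boundary condition in the
following version of the standard energy argument.

\begin{lemma}
  \label{lem:unique}
  For $r_{0}\geq0$ and $d>0$, let
  $D=\{r\geq0,\ \abs{t-1}+\abs{r-r_{0}}<d\}$.  Suppose that
  $F\in\CI(D)$, that $P_{j}(r^{p_{j}}F)=0$ for $r>0$, and that $F$ and
  $\pd_{t}F$ vanish at $t=1$.  Then $F=0$ on $D$.
\end{lemma}

\begin{proof}
  With $p=p_{j}$, the equation reads
  $r^{2p}\pd_{t}^{2}F=\pd_{r}(r^{2p}\pd_{r}F)$.  It implies
  $\pd_{t}e=\pd_{r}q$ for
  \begin{equation*}
    e=r^{2p}\big(\abs{\pd_{t}F}^{2}+\abs{\pd_{r}F}^{2}\big),\qquad
    q=2r^{2p}\Re\big(\overline{\pd_{t}F}\,\pd_{r}F\big).
  \end{equation*}
  Here $\abs{q}\leq e$, and $q=0$ at $r=0$.  For any $d'<d$, the
  integral of $e$ over the interval
  $\{r\geq0,\ \abs{r-r_{0}}\leq d'-\abs{t-1}\}$ therefore does not
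  increase as $t$ moves away from $1$.  It vanishes at $t=1$, so
  $\pd_{t}F=0$ on $D$ and hence $F=0$.
\end{proof}

By Proposition~\ref{prop:tip}, the lemma applies to the modes of a
wave.  Consequently, if the data of a wave $u$ are supported in
$\{\epsilon\leq r\leq R\}$, then
\begin{equation}
  \label{eq:speed}
  u=0\quad\text{where}\quad r>R+\abs{t-1}
  \quad\text{and where}\quad r+\abs{t-1}<\epsilon .
\end{equation}

The excluded modes also vanish inside the light cone.  This is known
from the kernel of Cheeger and Taylor~\cite{CT}; we prove it by the
Paley--Wiener argument familiar from odd-dimensional Euclidean space.

\begin{lemma}
  \label{lem:huygens}
  If the data of a wave $u$ are supported in $\{r\leq R\}$ and
  $p_{j}\in\integers$, then $u_{j}=0$ for $\abs{t-1}>r+R$.
\end{lemma}

\begin{proof}
  Write $p=p_{j}\geq1$, fix $r>0$, and set
  \begin{equation*}
    \Phi(\lambda)=B_{p}(\lambda r)\widehat{f}_{j}(\lambda),\qquad
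    \Psi(\lambda)=\lambda^{-1}B_{p}(\lambda r)\widehat{g}_{j}(\lambda).
  \end{equation*}
  We have $B_{p}(\lambda r)B_{p}(\lambda r')=
  (rr')^{p}\lambda^{2p}E_{p}(\lambda r)E_{p}(\lambda r')$, and $2p$ is
  a positive even integer.  By (B1), $\Phi$ and $\Psi$ thus extend to
  entire functions bounded by
  $C(1+\abs{\lambda})^{2p}e^{(r+R)\abs{\Im\lambda}}$, with $\Phi$ even
  and $\Psi$ odd.  Both are integrable on $\reals$ by (B2) and the
  decay of $\widehat{f}_{j}$ and $\widehat{g}_{j}$, so
  \eqref{eq:hankel} becomes
  \begin{equation*}
    u_{j}(t,r)=\frac12\int_{\reals}e^{i(t-1)\lambda}
    \big(\Phi(\lambda)-i\Psi(\lambda)\big)\,d\lambda .
  \end{equation*}
  By the Paley--Wiener--Schwartz theorem~\cite[Theorem~7.3.1]{Ho}, an
  entire function with the stated bound is the Fourier transform of a
  distribution supported in $[-r-R,r+R]$.
\end{proof}

\section{The inversion}
\label{sec:inversion}

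On $\Omega=\{t>r\geq0\}$, define the involution
\begin{equation*}
  \iota(t,r)=\frac{(t,r)}{t^{2}-r^{2}},
\end{equation*}
and let it act trivially on $Z$.  In the null coordinates $\alpha=t-r$
and $\beta=t+r$ it is the map
$(\alpha,\beta)\mapsto(1/\beta,1/\alpha)$, and
\begin{equation*}
  r^{2}P=(\beta-\alpha)^{2}\pd_{\alpha}\pd_{\beta}
  +\lap_{h}+\frac{(n-1)(n-3)}{4}.
\end{equation*}
Under $\iota$, the factor $(\beta-\alpha)^{2}$ is divided by
$\alpha^{2}\beta^{2}$, while $\pd_{\alpha}\pd_{\beta}$ is multiplied by
it.  Hence $Pu=0$ implies $P(u\circ\iota)=0$.  It remains to see that
$u\circ\iota$ has admissible data and the correct behavior at $r=0$.

\begin{proposition}
  \label{prop:inversion}
  Let $u$ be a wave with data supported in $\{r\leq R\}$, where
  $R<1/2$.  There is a wave $u^{*}$ such that $u=u^{*}\circ\iota$ on
  $\{t-r>1/2\}$.
\end{proposition}

\begin{proof}
  Consider the Cauchy data of $u\circ\iota$ on the segment
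  $\{t=1,\ 0<r<1\}$.  They are smooth.  They vanish for small $r$,
  because $\iota$ fixes $(1,0)$ and $u$ vanishes near that point
  by~\eqref{eq:speed}.  They also vanish for $r$ near $1$.  Indeed, the
  point $(t',r')=\iota(1,r)$ satisfies $t'\geq1$ and
  \begin{equation*}
    t'-r'=\frac{1}{1+r}\longrightarrow\frac12<1-R\qquad\text{as } r\to1,
  \end{equation*}
  so it eventually lies in the open set $\{r'>R+\abs{t'-1}\}$, where
  $u=0$.  Extended by zero, these data therefore belong to
  $\CI_{c}((0,\infty)\times Z)$.  Let $u^{*}$ be the wave they
  generate.

  The triangle $D=\{r\geq0,\ r+\abs{t-1}<1\}$ is contained in $\Omega$.
  By Proposition~\ref{prop:tip}, applied to both $u$ and $u^{*}$, the
  $j$th mode of $u\circ\iota-u^{*}$ is
  \begin{equation*}
    r^{p_{j}}\Big((t^{2}-r^{2})^{-p_{j}}F_{j}\circ\iota-F_{j}^{*}\Big),
  \end{equation*}
  and the expression in parentheses is smooth on $D$.  This mode is
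  annihilated by $P_{j}$ and has zero data at $t=1$, so it vanishes by
  Lemma~\ref{lem:unique}.  Thus $u\circ\iota=u^{*}$ on $D$.  Finally,
  $D=\{\alpha>0,\ \beta<2\}$, so $\iota(D)=\{\alpha>1/2\}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We deduce Theorem~\ref{thm:main} from the following statement, which
contains~\cite[Theorem~9.1]{BM}.

\begin{theorem}
  \label{thm:main-v2}
  Every solution $w$ of~\eqref{eq:IVP} is polyhomogeneous on $\Mbar$,
  and in particular conormal to all six boundary hypersurfaces.  Its
  exponent sets are
  \begin{equation*}
    \begin{cases}
      \emptyset & \text{at } C_{0},\\[2pt]
      \frac{n-1}{2}+\naturals & \text{at } \scri^{\pm},\\[2pt]
      \big\{\frac n2+\nu_{j}+k \,:\,
      k\in\naturals,\ \nu_{j}\notin\frac12+\integers\big\}
      & \text{at } C_{\pm},\\[2pt]
      \big\{\nu_{j}-\frac{n-2}{2}+k \,:\, j,k\in\naturals\big\}
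      & \text{at } \cf .
    \end{cases}
  \end{equation*}
\end{theorem}

\begin{proof}
  Replace $w$ by $w(c(t-1),cr,z)$, which amounts to pulling back by a
  diffeomorphism of $\Mbar$.  For large $c$, the function
  $u=r^{(n-1)/2}w$ is then a wave with data supported in $\{r\leq R\}$
  for some $R<1/2$.

  Let $\cU=\{\tau(1+x)<2\}$.  By~\eqref{eq:coords}, this is an open
  subset of $\Mbar$ whose finite points are those with $t-r>1/2$.
  By~\eqref{eq:speed}, the part of the support of $u$ with $t\geq1$
  lies in the compact subset $\{\tau(1+x)\leq(1-R)^{-1}\}$ of $\cU$.
  The reflection $t\mapsto2-t$ gives the corresponding statement for
  $t\leq1$.  Hence $w$ vanishes near $C_{0}$, and it suffices to prove
  the theorem on $\cU$.

  On $\cU$, Proposition~\ref{prop:inversion} gives
  $u=u^{*}(t^{*},r^{*},z)$ with $(t^{*},r^{*})=(\tau,\tau x)$.  These
  variables are bounded on $\cU$, and
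  \begin{equation*}
    \tau\pd_{\tau}=t^{*}\pd_{t^{*}}+r^{*}\pd_{r^{*}},\qquad
    x\pd_{x}=r^{*}\pd_{r^{*}} .
  \end{equation*}
  Proposition~\ref{prop:tip}, applied to $u^{*}$, thus shows that for
  each $A\geq1/2$
  \begin{equation}
    \label{eq:structure}
    u=\sum_{p_{j}<A}(\tau x)^{p_{j}}G_{j}(\tau,x)\phi_{j}(z)+v_{A},
    \qquad
    \abs{(\tau\pd_{\tau})^{l}(x\pd_{x})^{m}\pd_{z}^{\gamma}v_{A}}
    \leq C(\tau x)^{A}.
  \end{equation}
  The functions $G_{j}(\tau,x)=F_{j}^{*}(\tau,\tau x)$ are smooth up to
  all three faces $\tau=0$, $x=0$, and $x=1$.  If $p_{j}\in\integers$,
  then Lemma~\ref{lem:huygens} gives $u_{j}=0$ for $t-r>1+R$, so
  $G_{j}$ vanishes near $\tau=0$.  The conditions of
  Definition~\ref{defn:phg} now follow from Taylor's formula, one face
  at a time.

  \emph{At $C_{+}$.}  Expanding each $G_{j}$ in $\tau$, with
  coefficients $G_{jk}\in\CI([0,1])$, gives
  \begin{equation}
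    \label{eq:Cplus}
    u=\sum_{\substack{p_{j}+k<A\\ p_{j}\notin\integers}}
    \tau^{p_{j}+k}x^{p_{j}}G_{jk}(x)\phi_{j}(z)+v_{A}',
    \qquad
    \abs{(\tau\pd_{\tau})^{l}(x\pd_{x})^{m}\pd_{z}^{\gamma}v_{A}'}
    \leq C\tau^{A}.
  \end{equation}
  The coefficients $x^{p_{j}}G_{jk}(x)\phi_{j}$ are smooth at $x=1$ and
  have exponents in $p_{j}+\naturals$ at $x=0$.

  \emph{At $\cf$.}  Expanding each $G_{j}$ at $x=0$ instead gives the
  powers $x^{p_{j}+k}$, with a remainder $\Ob(x^{A})$.  The
  coefficients are $\tau^{p_{j}}\pd_{x}^{k}G_{j}(\tau,0)\phi_{j}/k!$.
  They have exponents in $p_{j}+\naturals$ at $\tau=0$, and vanish near
  $\tau=0$ when $p_{j}\in\integers$.

  \emph{At $\scri^{+}$.}  Near $x=1$ the vector field $x\pd_{x}$ is
  transverse to the boundary.  So~\eqref{eq:structure} bounds every
  derivative $(\tau\pd_{\tau})^{l}\pd_{x}^{m}\pd_{z}^{\gamma}u$ there,
  and for each $L\in\naturals$
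  \begin{equation*}
    u=\sum_{\ell<L}\frac{(x-1)^{\ell}}{\ell!}\,\pd_{x}^{\ell}u|_{x=1}
    +\Ob\big((1-x)^{L}\big).
  \end{equation*}
  Applying $\pd_{x}^{\ell}$ to~\eqref{eq:Cplus} at $x=1$ gives the
  expansion of each coefficient at $\tau=0$.

  Thus $u$ is polyhomogeneous on $\cU$.  Its exponent sets are
  $\{p_{j}+k: p_{j}\notin\integers\}$ at $C_{+}$, $\{p_{j}+k\}$ at
  $\cf$, and $\naturals$ at $\scri^{+}$.  By~\eqref{eq:coords},
  \begin{equation*}
    w=\Big(\frac{\tau(1-x^{2})}{x}\Big)^{\frac{n-1}{2}}u .
  \end{equation*}
  This factor raises the exponents at $C_{+}$ and $\scri^{+}$ by
  $(n-1)/2$ and lowers those at $\cf$ by the same amount, giving the
  stated sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of~\eqref{eq:joint}]
  We return to the original variables $t$, $r$, and $s=t-r$.  By
  Theorem~\ref{thm:main-v2}, $r^{(n-1)/2}w$ is smooth up to the
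  interior of $\scri^{+}$, on which $(s,z)$ are coordinates.  The
  limit~\eqref{eq:radiation} is its restriction to that face.  Up to a
  constant factor, $r^{(n-1)/2}w$ is the function $u$ of the preceding
  proof, and the coordinates used there are
  \begin{equation*}
    \tau=\frac c2\Big(\frac{1}{s+c}+\frac{1}{s+c+2r}\Big),\qquad
    x=\frac{r}{s+c+r}.
  \end{equation*}
  On $\scri^{+}$ we have $x=1$ and $\tau=c/(2s+2c)$.  Substituting
  these values in~\eqref{eq:Cplus} and expanding $(s+c)^{-p_{j}-k}$ in
  powers of $1/s$ proves Theorem~\ref{thm:main}.  More generally,
  $s\tau$ and $x$ are positive smooth functions of $(1/s,s/r)$ near
  $(0,0)$, and Taylor expansion in these two variables
  turns~\eqref{eq:Cplus} into~\eqref{eq:joint}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGM} D.~Baskin, J.~Gell-Redman, and J.~L. Marzuola,
  \emph{Price's law for the massless Dirac--Coulomb system},
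  arXiv:2207.06513.

\bibitem{BMres} D.~Baskin and J.~L. Marzuola, \emph{Locating resonances
    on hyperbolic cones}, Math. Res. Lett. \textbf{26} (2019).

\bibitem{BM} D.~Baskin and J.~L. Marzuola, \emph{The radiation field on
    product cones}, Adv. Math. \textbf{408} (2022); arXiv:1906.04769.

\bibitem{BVW1} D.~Baskin, A.~Vasy, and J.~Wunsch, \emph{Asymptotics of
    radiation fields in asymptotically Minkowski space}, Amer. J. Math.
  \textbf{137} (2015), 1293--1364.

\bibitem{BVW2} D.~Baskin, A.~Vasy, and J.~Wunsch, \emph{Asymptotics of
    scalar waves on long-range asymptotically Minkowski spaces}, Adv.
  Math. \textbf{328} (2018), 160--216.

\bibitem{BDG} L.~Bruneau, J.~Derezi\'nski, and V.~Georgescu,
  \emph{Homogeneous Schr\"odinger operators on half-line}, Ann. Henri
  Poincar\'e \textbf{12} (2011), 547--590.

\bibitem{Ch} J.~Cheeger, \emph{On the spectral geometry of spaces with
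    cone-like singularities}, Proc. Nat. Acad. Sci. U.S.A. \textbf{76}
  (1979), 2103--2106.

\bibitem{CT} J.~Cheeger and M.~Taylor, \emph{On the diffraction of
    waves by conical singularities. I, II}, Comm. Pure Appl. Math.
  \textbf{35} (1982), 275--331 and 487--529.

\bibitem{Fr} F.~G. Friedlander, \emph{Radiation fields and hyperbolic
    scattering theory}, Math. Proc. Cambridge Philos. Soc. \textbf{88}
  (1980), 483--515.

\bibitem{GV} D.~Gajic and M.~Van de Moortel, \emph{Late-time tails for
    scale-invariant wave equations with a potential and the
    near-horizon geometry of null infinity}, arXiv:2401.13047.

\bibitem{Ho} L.~H\"ormander, \emph{The analysis of linear partial
    differential operators I}, 2nd ed., Springer, 1990.

\bibitem{Me} R.~B. Melrose, \emph{Calculus of conormal distributions on
    manifolds with corners}, Internat. Math. Res. Notices (1992),
  no.~3, 51--61.

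\bibitem{Mo} C.~S. Morawetz, \emph{The limiting amplitude principle},
  Comm. Pure Appl. Math. \textbf{15} (1962), 349--361.

\bibitem{DLMF} F.~W.~J. Olver et al. (eds.), \emph{NIST handbook of
    mathematical functions}, Cambridge University Press, 2010.

\bibitem{Pe} R.~Penrose, \emph{Zero rest-mass fields including
    gravitation: asymptotic behaviour}, Proc. Roy. Soc. London Ser.~A
  \textbf{284} (1965), 159--203.

\bibitem{Ta} M.~E. Taylor, \emph{Partial differential equations II},
  2nd ed., Springer, 2011.

\end{thebibliography}

\end{document}
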